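\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ph}{\langle\varphi\rangle}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Sharp bounds for the Fitting height]{Sharp bounds for the Fitting height of finite groups with a fixed-point-free automorphism satisfying a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite group; fixed-point-free automorphism; Fitting height; minimal polynomial; Hall--Higman type theorems}

\begin{abstract}
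Let $\varphi$ be a fixed-point-free automorphism of a finite group $G$, and let $f(x)\in\Z[x]$ be an elementary abelian identity of $\varphi$ of degree $d\geqslant1$. Khukhro and Moens bounded the Fitting height $h(G)$ by $2+112d^2$ when $f$ is primitive. We prove that $h(G)\leqslant 1+\lfloor\log_2d\rfloor$, which is best possible for every $d$. For each non-zero $f$ we also find the exact maximum of $h(G)$ once finitely many primes are excluded from $|G|$; it is at most the number of distinct irreducible factors of $f$. Finally, if $f$ is an ordered identity, primitive or not, then $h(G)\leqslant 1+\lfloor\log_2d\rfloor+2\alpha(c)$, where $\alpha(c)$ is the number of prime factors of the content $c$ of $f$, counted with multiplicity. The last two results prove both parts of a conjecture of Moens.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with a \emph{fixed-point-free} automorphism $\varphi$, so that $C_G(\varphi)=1$. Then $G$ is soluble by a theorem of Rowley~\cite{row}, which depends on the classification of finite simple groups. The classical bounds for the Fitting height $h(G)$ involve $\alpha(|\varphi|)$, where $\alpha(n)$ counts the prime factors of $n$ with multiplicity. Thompson~\cite{tho} showed that $G$ is nilpotent when $|\varphi|$ is a prime. The work of Shult~\cite{shu}, Gross~\cite{gro} and Berger~\cite{ber} gives $h(G)\leqslant\alpha(|\varphi|)$ when $|\varphi|$ and $|G|$ are coprime. Without coprimeness, Dade~\cite{dad} obtained an exponential bound, Jabara~\cite{jab} a quadratic one, and Ercan and G\"ulo\u{g}lu~\cite{eg} the bound $\alpha(|\varphi|)$ for groups of odd order.

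Moens~\cite{moe1,moe2} proposed to look for bounds that depend on a polynomial satisfied by $\varphi$ and not on the order of $\varphi$. We use the terminology of~\cite{km}.

\begin{definition}
Let $f(x)=a_0+a_1x+\dots+a_dx^d\in\Z[x]$. It is an \emph{ordered identity} of $\varphi$ if $g^{a_0}(g^{\varphi})^{a_1}\cdots(g^{\varphi^d})^{a_d}=1$ for all $g\in G$. It is an \emph{elementary abelian identity} of $\varphi$ if $f(\varphi)$ annihilates each characteristic elementary abelian section of $G$. The \emph{content} of $f$ is $\gcd(a_0,\dots,a_d)$, and $f$ is \emph{primitive} if its content is $1$.
\end{definition}

The main theorem of Khukhro and Moens~\cite{km} states that $h(G)\leqslant2+112d^2$ if $\varphi$ has a primitive elementary abelian identity of degree $d$. For groups of odd order, inserting the theorem of~\cite{eg} into their proof gives $2+4d$. Our first result is the optimal bound, which is logarithmic and holds for all finite groups.

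\begin{theorem}\label{t0}
If a fixed-point-free automorphism of a finite group $G$ has a primitive elementary abelian identity $f$ of degree $d\geqslant1$, then
$$h(G)\leqslant1+\lfloor\log_2d\rfloor .$$
For every $d\geqslant 1$, equality holds for some $G$ and some monic irreducible $f$ of degree~$d$.
\end{theorem}

Let $\irr(f)$ be the number of distinct irreducible factors of $f$ of positive degree. The second theorem of~\cite{km} gives the bound $2+\irr(f)^2$ for $\sigma'$-groups, where $\sigma$ is a finite set of primes depending on $f$. In this setting we find the largest possible Fitting height for each individual polynomial.

\begin{definition}
For $0\ne f\in\Z[x]$, let $\bin(f)$ be the greatest length $h\geqslant 0$ of a sequence of non-constant divisors $x^{k_1}-\lambda_1,\dots,x^{k_h}-\lambda_h$ of $f$ in $\mathbb C[x]$ such that
\begin{equation}\label{e-chain}
\lambda_i\ne0,1\ \text{ for all }i,\qquad k_i\mid k_{i+1}\ \text{ and }\ \lambda_i^{k_{i+1}/k_i}=1\ \text{ for }i<h.
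\end{equation}
\end{definition}

\begin{theorem}\label{t1}
For every non-zero $f\in\Z[x]$ there is a finite set of primes $\sigma$ with the following property. If a finite $\sigma'$-group $G$ has a fixed-point-free automorphism with elementary abelian identity $f$, then
$$h(G)\leqslant\bin(f)\leqslant\irr(f).$$
For every $f$ and every finite $\sigma$, some such $\sigma'$-group has Fitting height $\bin(f)$.
\end{theorem}

For example, $\bin(f)=\irr(f)=h$ for $f=(x+1)(x^2+1)(x^4+1)\cdots(x^{2^{h-1}}+1)$. The last assertion of Theorem~\ref{t0} shows that some primes have to be excluded.

For ordered identities we need neither primitivity nor any restriction on primes.

\begin{theorem}\label{t2}
If a fixed-point-free automorphism of a finite group $G$ has an ordered identity of degree $d\geqslant1$ and content $c$, then
$$h(G)\leqslant1+\lfloor\log_2d\rfloor+2\alpha(c).$$
\end{theorem}

A constant identity $c$ can be replaced by $cx$, so this covers all non-zero polynomials. Moens~\cite{moe2} conjectured that for a non-zero ordered identity $f$ the Fitting height is (a)~bounded in terms of $f$, and (b)~at most the number of irreducible factors of $f$ when finitely many primes are excluded. He proved (b) for irreducible polynomials (see~\cite{moe1,bm}) and for the `Higman-solvable' polynomials of~\cite{moe2}. Theorems~\ref{t2} and~\ref{t1} prove (a) and (b) in general. Theorem~\ref{t2} also provides the extension to non-primitive ordered identities suggested in~\cite{km}, with the proviso that the bound has to depend on the content (Remark~\ref{r-sharp}).

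The proof in~\cite{km} estimates the order of $\varphi$ on a large quotient of $G$, one prime at a time. We keep track instead of binomials $x^k-\lambda$ dividing the minimal polynomials of $\varphi$ on chief factors. The main step, Proposition~\ref{p-step}, shows that on descending one level in the Fitting series $k$ can be replaced by a proper multiple. It rests on Hall--Higman type theorems for elements of arbitrary order, proved in Section~\ref{s-hh}. Their exceptional cases are overcome by a rank argument, which uses the absence of fixed points in the centre of a special subgroup.

Several ingredients have earlier sources. Descent through minimal special subgroups is the method of Dade's Fitting chains~\cite{dad} and Turull's towers~\cite{tur}. Computing the dimension of a centralizer in two ways goes back to Hall and Higman~\cite{hh} and is also used in~\cite[\S3]{km}. For odd primes and ordinary characters, arguments with weight spaces and dual modules close to some of ours appear in~\cite[\S3]{eg}. The relevance of divisors of $f$ that are polynomials in $x^k$ was noticed by Moens; see~\cite{moe2,bm}. Our examples are variants of the standard ones for the bound $\alpha(|\varphi|)$.

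\section{Preliminaries}

Modules are finite-dimensional right modules. In a semidirect product $G\ph$ we regard $\ph$ as infinite cyclic, so that the action of $\varphi$ on a module can be rescaled. We write $\mu(\psi,V)$ for the minimal polynomial of $\psi$ on $V$, and $o(\lambda)$ for the multiplicative order of $\lambda$. For a vector space $M$ over $\F_p$ we put $\widetilde M=M\otimes\overline{\F}_p$. Standard properties of coprime action~\cite[Ch.~5]{gor} are used without reference.

If $\varphi$ is fixed-point-free on $G$, then the map $g\mapsto g^{-1}g^\varphi$ is bijective, $\varphi$ is fixed-point-free on all $\varphi$-invariant sections, and every $\varphi$-invariant subgroup has a $\varphi$-invariant Sylow subgroup for each prime~\cite[\S10.1]{gor}.

The lower Fitting series is defined by $\Gamma_0(G)=G$, with $\Gamma_{i+1}(G)$ the nilpotent residual of $\Gamma_i(G)$. A \emph{$\varphi$-chief factor} of $G$ is a chief factor of $G\ph$ inside $G$.

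\begin{lemma}\label{l-chief}
Let $\varphi$ be an automorphism of a finite soluble group $G\neq1$, and let $M$ range over the $\varphi$-chief factors of $G$.
\begin{itemize}
\item[\rm(a)] $F(G)=\bigcap_MC_G(M)$. Hence $h(G/C_G(M))\leqslant h(G)-1$, with equality for some $M$.
\item[\rm(b)] If $M$ is a $p$-group, then $O_p(G/C_G(M))=1$.
\item[\rm(c)] If $f$ is an elementary abelian identity of $\varphi$, then $f(\varphi)$ annihilates $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are standard. For (c), refine a characteristic series with elementary abelian factors and use the Jordan--H\"older theorem.
\end{proof}

\begin{definition}
An invertible linear transformation $\psi$ of $V$ \emph{has a $k$-cycle} if $\mu(\psi,V)$ is divisible by $x^k-\lambda$ for some $\lambda$ in the algebraic closure of the ground field.
\end{definition}

This property passes from $k$ to its divisors, and is unaffected by multiplying $\psi$ by a non-zero scalar.

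\begin{lemma}\label{l-cyc}
Let $\psi$, $\psi'$ be invertible linear transformations of spaces $V$, $V'$ over an algebraically closed field.
\begin{itemize}
\item[\rm(a)] If $W\psi^m=W\leqslant V$ and the sum $W+W\psi+\dots+W\psi^{m-1}$ is direct, then the minimal polynomial of $\psi$ on this sum is $g(x^m)$, where $g=\mu(\psi^m,W)$.
\item[\rm(b)] If $x^k-\lambda$ divides $\mu(\psi,V)$ and $e=\gcd(k,m)$, then $V$ contains a direct sum of $e$ subspaces invariant under $\psi^m$, on each of which $\psi^m$ has minimal polynomial $x^{k/e}-\lambda^{m/e}$.
\item[\rm(c)] If $\psi$ has a $k$-cycle and $(\psi')^k$ has an $l$-cycle, then $\psi\otimes\psi'$ has a $kl$-cycle.
\item[\rm(d)] Let $0\neq\lambda\in\overline{\F}_q$, and let $s$ be the $q$-part of $k$. Then $x^k-\lambda$ has a root of multiplicity $s$ whose order $n$ satisfies $ns=k\,o(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The operator $\sum_{i<m}g_i(\psi^m)\psi^i$ annihilates $W$ if and only if every $g_i(\psi^m)$ does.

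(b), (c) Choose $v\in V$ whose annihilator is generated by $x^k-\lambda$. The $k$ lines $\langle v\psi^i\rangle$ are independent, and $\psi^m$ permutes them in $e$ orbits of length $k/e$. This gives~(b). For (c), apply (a) to the subspace $v\otimes V'$.

(d) Put $n=o(\lambda)k/s$. The $k$th power map sends the cyclic subgroup of order $n$ of $\overline{\F}_q^{\,*}$ onto $\langle\lambda\rangle$, and the generator $\lambda$ lifts to a generator. All roots have multiplicity~$s$.
\end{proof}

A module \emph{lies over} an irreducible module $W$ for a subgroup if its restriction to that subgroup contains a copy of $W$.

\begin{lemma}\label{l-cliff}
Let $\varphi$ be an automorphism of a finite $q$-group $Q$, and $K$ an algebraically closed field of characteristic other than $q$. Let $W$ be an irreducible $KQ$-module whose isomorphism type has $\varphi$-orbit of length $m$.
\begin{itemize}
\item[\rm(a)] Every $KQ\ph$-module lying over $W$ has an irreducible submodule lying over~$W$.
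\item[\rm(b)] An irreducible $KQ\ph$-module $L$ lying over $W$ has the form $W\oplus W\varphi\oplus\dots\oplus W\varphi^{m-1}$ with $W\varphi^m=W$. Whether $\varphi$ has a $k$-cycle on $L$ depends only on $W$ and $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the $W$-homogeneous component as $W\otimes U$, with $Q$ acting on the first factor. By Schur's lemma, $\varphi^m$ acts on it as $\psi_W\otimes\psi_U$, where $\psi_W$ is determined by $W$ up to a scalar. An eigenvector of $\psi_U$ gives a $\varphi^m$-invariant copy of $W$. Its $m$ translates are pairwise non-isomorphic, so their sum is direct and irreducible for $Q\ph$. Rescaling $\varphi^m$ on $W$ amounts to rescaling $\varphi$ on this sum.
\end{proof}

The next result is needed only for Theorem~\ref{t2}. It is due to Hall and Higman~\cite{hh} for odd $p$ (see also~\cite[Ch.~IX, \S4]{hb}) and to Bryukhanova~\cite{bry} for $p=2$.

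\begin{theorem}\label{t-exp}
Let $G$ be a finite soluble group with Sylow $p$-subgroups of exponent~$p^e$. Then its $p$-length satisfies $l_p(G)\leqslant2e$. If $p=2$ or $|G|$ is odd, then $l_p(G)\leqslant e$.
\end{theorem}

\begin{lemma}\label{l-exp}
A finite soluble group $G$ of exponent dividing $c>1$ has $h(G)\leqslant2\alpha(c)-1$.
\end{lemma}

\begin{proof}
If $G\ne1$, then $h(G/O_{p',p}(G))=h(G)-1$ for some prime $p$ dividing $|G|$, because $F(G)=\bigcap_pO_{p',p}(G)$. By induction, $h(G)\leqslant\sum_pl_p(G)$. By Theorem~\ref{t-exp} this sum is at most $\alpha(c)$ for odd $c$, and at most $2\alpha(c)-1$ for even $c$.
\end{proof}

\section{Hall--Higman type theorems}\label{s-hh}

In this section $q$ is a prime and $W$ is a vector space over an algebraically closed field $K$ of characteristic other than $q$. Let $E\leqslant GL(W)$ be an irreducible group that contains the scalars $K^*$ and for which $X=E/K^*$ is a finite elementary abelian $q$-group. Let $\psi\in GL(W)$ normalize $E$. No condition is imposed on the order of $\psi$.

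We write $X$ additively, and $\hat y$ denotes a preimage in $E$ of $y\in X$. Commutators in $E$ lie in the group $\Omega$ of $q$th roots of unity. Identifying $\Omega$ with $\F_q$, we obtain a $\psi$-invariant alternating form $\beta$ on $X$, which is non-degenerate by Schur's lemma. We recall three standard facts.

First, the $\hat y$, $y\in X$, form a basis of $\End W$, so that $|X|=(\dim W)^2$. A power $\tau$ of $\psi$ permutes the lines $K\hat y$ by conjugation, and therefore
\begin{equation}\label{e-cent}
\dim C_{\End W}(\tau)\leqslant\text{the number of $\langle\tau\rangle$-orbits on $X$}.
\end{equation}

Second, let $U\leqslant X$ be a totally isotropic $\psi$-invariant subspace. Then
$$B(U)=\{g\in E\mid gK^*\in U,\ g^q=1\}$$
is an elementary abelian group with $B(U)/\Omega\cong U$. It has $|U|$ linear characters that restrict to the identity map on $\Omega$; we call them \emph{weights}. They are permuted transitively by $E$, so $W$ is the direct sum of weight spaces $W_\theta$ of equal dimension. By Lemma~\ref{l-cyc}(a), if the $\psi$-orbit of $\theta$ has length $N$, then
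\begin{equation}\label{e-weight}
x^N-\gamma\ \text{ divides }\ \mu(\psi,W)\ \text{ for each eigenvalue $\gamma$ of $\psi^N$ on $W_\theta$}.
\end{equation}

Third, for $n$ coprime to $q$ let $X_n$ be the largest $\psi$-invariant subspace of $X$ on which all eigenvalues of $\psi$ have order $n$. Then $X$ is the orthogonal direct sum of the $X_n$. The preimages of the non-zero $X_n$ span commuting full matrix algebras normalized by $\psi$. Hence
\begin{equation}\label{e-tensor}
W=\bigotimes\nolimits_nW_n,\qquad\psi=\bigotimes\nolimits_n\psi_n,
\end{equation}
where each triple $W_n$, $X_n$, $\psi_n$ is of the same kind as $W$, $X$, $\psi$. Taking eigenvectors in the other factors, we see that $\psi$ acts on a subspace of $W$ as a scalar multiple of~$\psi_n$.

For the rest of the section we assume that $X=X_n\ne0$. Let $\delta$ be the nilpotent transformation $\psi^n-1$ of $X$, and let $j$ be the least integer with $\delta^j=0$. We have
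\begin{equation}\label{e-adj}
\beta(u\delta,v)=-\beta(u,v\delta\psi^{-n}),\quad\text{so that}\quad X\delta^a\perp X\delta^b\ \text{ if }\ a+b\geqslant j.
\end{equation}
We fix a power $s$ of $q$ with $1\leqslant s\leqslant j$.

\begin{lemma}\label{l-main}
Suppose that $n>1$ and $\psi$ has no $ns$-cycle on $W$. Then one of the following holds:
\begin{itemize}
\item[\rm(E1)] $j=s=1$, $n=q^t+1$ with $t\geqslant1$, $\psi^n$ is scalar, and $\deg\mu(\psi,W)=n-1$;
\item[\rm(E2)] $j=s=q=2$ and $n=3$.
\end{itemize}
In both cases $\psi$ acts irreducibly on $X\delta^{s-1}$, we have $\deg\mu(\psi,W)\geqslant q$, and $\psi$ has an $l$-cycle on $W$ for every proper divisor $l$ of $ns$.
\end{lemma}

\begin{proof}
Put $D=\dim W=q^t$. Any power $\tau$ of $\psi$ that is trivial on $X$ is scalar. Indeed, $y\mapsto[\hat y,\tau]$ is then a $\psi$-invariant homomorphism $X\to K^*$, and $X(\psi-1)=X$.

Suppose first that $j=1$. Then $\psi^n$ is scalar, so the degree $d_0$ of $\mu(\psi,W)$ is at most $n-1$. Let $d_1,d_2,\dots$ be the degrees of the invariant factors of $\psi$ on $W$. The centralizer of $\psi$ in $\End W$ has dimension $\sum_{a,b}\min(d_a,d_b)\geqslant\sum_{a,b}d_ad_b/d_0$. All orbits on $X\setminus\{0\}$ have length $n$, so \eqref{e-cent} gives
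$$D\leqslant\frac{D^2}{d_0}\leqslant1+\frac{D^2-1}{n}.$$
Comparing the outer terms gives $n\leqslant D+1$. The second inequality and $d_0\leqslant n-1$ give $D\leqslant n-1$. Hence $n=D+1$ and $d_0=D$, which is (E1). The order of $q$ modulo $q^t+1$ is $2t=\dim X$, so $\psi$ is irreducible on $X$. The polynomial $\mu(\psi,W)$ is obtained from some $x^n-\gamma$ by removing one linear factor. For a proper divisor $l$ of $n$, the polynomial $x^n-\gamma$ is a product of at least two binomials of degree $l$, and one of these still divides $\mu(\psi,W)$.

Now let $j\geqslant2$. Put $a=\lfloor j/2\rfloor$, $U=X\delta^{j-a}$ and $U_0=X\delta^{j-1}=U\delta^{a-1}$. The subspace $U$ is totally isotropic by \eqref{e-adj}. As $1$ is not an eigenvalue of $\psi$ on $X$, we have $|U_0|\geqslant3$, and $\Omega$ has a $\psi$-invariant complement in $B(U)$. We use this complement to identify the weights, $\psi$-equivariantly, with the linear functionals on $U$. Call a weight \emph{generic} if it is non-zero on $U_0$.

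Let $b$ be the least power of $q$ with $b\geqslant a$. Every generic weight $\theta$ has orbit length $N=nb$. Indeed, $\psi^{nb}-1=\delta^b$ vanishes on $U$, and the orbit length of a non-zero functional is divisible by $n$. So the length is $nb'$ with $b'\mid b$. Then $\theta$ vanishes on $U\delta^{b'}$, which forces $b'\geqslant a$.

By \eqref{e-weight} and the hypothesis, $b<s$. Thus $qa\leqslant qb\leqslant s\leqslant j\leqslant2a+1$. It follows that $b=a$ and $s=qa$, and that either $j=2a+1$, or $q=2$ and $j=s=2a$. Put $\tau=\psi^N$. Then $\tau-1=\delta^a$ on $X$, and $\tau$ preserves every weight space. Let $W^\circ$ be the sum of the generic weight spaces. The polynomials $x^N-\gamma\omega$, $\omega\in\Omega$, are pairwise coprime and their product is $x^{ns}-\gamma^q$. Hence by \eqref{e-weight}
\begin{equation}\label{e-coset}
\text{the eigenvalues of $\tau$ on $W^\circ$ do not include a full coset of $\Omega$.}
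\end{equation}

Suppose that $j=2a+1$. Choose $y\in X\delta^a$ with $y\delta^a\ne0$, and put $z=[\hat y,\tau]$. The image of $z$ in $X$ is $y\delta^a\in U_0$. Since $y\perp U$, the element $\hat y$ commutes with $z$ and with $B(U)$. Since $\hat y^q$ is scalar and $\hat y^\tau=\hat yz$, we get $z^q=1$, so $z\in B(U)$. The value $\theta(z)$ depends only on the restriction of $\theta$ to $U_0$, and it differs from $1$ for $|U_0|(1-1/q)\geqslant2$ of these restrictions. So $\theta(z)\neq1$ for some generic $\theta$. The element $\hat y$ preserves $W_\theta$, and on this space it conjugates $\tau$ into its multiple by a primitive $q$th root of unity. This contradicts \eqref{e-coset}.

Thus $q=2$ and $j=s=2a$. Now $\tau^2$ is scalar and $U=X(\tau-1)\neq 0$. So $\tau$ is diagonalizable with two eigenvalues $\pm\gamma$, of multiplicities $D_+$ and $D_-$. By \eqref{e-cent},
$$D_+^2+D_-^2\leqslant\tfrac12\bigl(D^2+D^2/|U|\bigr),\quad\text{that is,}\quad(D_+-D_-)^2\leqslant D^2/|U|.$$
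The codimension of $W^\circ$ is $D/|U_0|\leqslant D/4$. If $|U|>4$, then $D_\pm>D/4$, so both eigenvalues occur on $W^\circ$, contrary to \eqref{e-coset}. Hence $|U|=4$ and $U=U_0$. Therefore $a=1$, $n=3$, and $\psi$ is irreducible on $U$, which gives (E2). By \eqref{e-weight} we may assume that $x^3-\gamma$ divides $\mu(\psi,W)$, so $\psi$ has a $3$-cycle. Some eigenvalue $\xi$ of $\psi$ satisfies $\xi^3=-\gamma$. Then $-\xi$ is a root of $x^3-\gamma$, so $\psi$ also has a $2$-cycle.
\end{proof}

\begin{lemma}\label{l-unip}
Suppose that $n=1$, and that $j>s$ or $\psi^s$ is scalar. Then $\psi$ has an $s$-cycle on $W$.
\end{lemma}

\begin{proof}
Assume that $s>1$, and put $\tau=\psi^{s/q}$. It is enough to find a totally isotropic $\psi$-invariant subspace $U$ such that $\tau$ acts non-trivially on $B(U)$. Indeed, $\tau$ then moves some weight. Since $\psi$ is unipotent on $B(U)$, the orbit length of that weight is divisible by $s$, and \eqref{e-weight} applies.

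Choose $y\in X$ with $y\delta^{j-1}\ne0$. Put $a=\lfloor j/2\rfloor$ and $U=\langle y\delta^i\mid i\geqslant a\rangle$. This subspace is totally isotropic by \eqref{e-adj} and because $\beta$ is alternating. The map $\tau-1=\delta^{s/q}$ is non-zero on $U$ if $\lceil j/2\rceil>s/q$. This inequality holds unless $q=2$ and $j=s=2a$. In that remaining case $\tau=\psi^a$, and $\tau^2$ is scalar by hypothesis.

If $\beta(y,y\tau)\ne0$, then $z=\hat y\hat y^\tau$ has image $y\delta^a\in U$ and satisfies $z^\tau=\hat y^\tau\hat y=-z$. A scalar multiple of $z$ lies in $B(U)$, and we are done.

Let $\beta(y,y\tau)=0$. The vector $y\delta^{s-1}=\sum_{i<s}y\psi^i$ is fixed by $\psi$, and $\beta(y,y\psi^i)=\beta(y,y\psi^{s-i})$. Hence \eqref{e-adj} gives
$$\beta(y\delta^{a-1},y\delta^a)=\beta(y,y\delta^{s-1})=\sum_{i=0}^{s-1}\beta(y,y\psi^i)=\beta(y,y\tau)=0.$$
So the $\psi$-invariant subspace $U+\langle y\delta^{a-1}\rangle$ is also totally isotropic, and $\tau$ acts non-trivially on it.
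\end{proof}

\section{Binomial divisors of minimal polynomials.\\ Proof of Theorem~\ref{t0}}

In the next lemma and proposition, $K$ is an algebraically closed field of characteristic other than $q$.

\begin{lemma}\label{l-ab}
Let $\varphi$ be an automorphism of a finite elementary abelian $q$-group $M$ such that $x^k-\lambda$ divides $\mu(\varphi,M)$. If $V$ is a $KM\ph$-module that is faithful for $M$, then $\varphi$ has a $k\,o(\lambda)$-cycle on some irreducible submodule of $V$.
\end{lemma}

\begin{proof}
Choose a root $\nu$ of $x^k-\lambda$ of order $n$ and multiplicity $s$ as in Lemma~\ref{l-cyc}(d). Let $\F_q[x]$ act on the dual space $M^*$ through the transpose of $\varphi$. The functionals whose annihilating polynomial is not divisible by $(x-\nu)^s$ form a proper subspace. The characters of $M$ occurring in $V$ span $M^*$, so one of them lies outside this subspace. If its orbit has length $m$, then $(x-\nu)^s$ divides $x^m-1$, and so $ns\mid m$. Now apply Lemmas~\ref{l-cliff} and~\ref{l-cyc}(a).
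\end{proof}

\begin{proposition}\label{p-step}
Let $QP$ be a semidirect product of a normal $q$-subgroup $Q$ and an $r$-subgroup $P$, where $r\ne q$. Let $\varphi$ be a fixed-point-free automorphism of $QP$ leaving $P$ invariant. Suppose that
\begin{itemize}
\item[\rm(i)] $Q=[Q,P]$, and $Z=C_Q(P)$ is central in $Q$;
\item[\rm(ii)] $M=Q/Z$ is an irreducible $\F_qP\ph$-module;
\item[\rm(iii)] $x^k-\lambda$ divides $\mu(\varphi,L)$ for an irreducible $P\ph$-submodule $L$ of $\widetilde M$.
\end{itemize}
Let $V$ be a $KQ\ph$-module that is faithful for $Q$. Then $\varphi$ has a $k'$-cycle on some irreducible submodule of $V$, where $k'$ is a proper multiple of $k$. If $\deg\mu(\varphi,V)<2q$, one can take $k'=k\,o(\lambda)$.
\end{proposition}

\begin{proof}
We have $\lambda\ne1$ because $\varphi$ is fixed-point-free on $M$. By Lemma~\ref{l-ab} we may assume that $Z\neq1$. Condition (i) implies that $P$ has no non-trivial fixed points on $Q/Q'$, so $Z=Q'$. We also note that
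\begin{equation}\label{e-triv}
\text{a power $\tau$ of $\varphi$ that centralizes $M$ also centralizes $Q$.}
\end{equation}
Indeed, the $r$-group $[P,\tau]$ centralizes $M$ and $Z$, and hence $Q$. Also $[Q,\tau,P]=1$. The three subgroup lemma gives $[Q,\tau]=[P,Q,\tau]=1$.

Choose an irreducible submodule $V_0=W\oplus W\varphi\oplus\dots\oplus W\varphi^{m-1}$ of $[V,Z]$, written as in Lemma~\ref{l-cliff}, and put $\psi=\varphi^m$. The group $Z$ acts on $W$ by a $\psi$-invariant character $\zeta\ne1$. The map $(g,g')\mapsto\zeta([g,g'])$ induces a non-zero $P\langle\psi\rangle$-invariant alternating form $\beta$ on $M$. The character $z\mapsto\prod_{i<m}\zeta(z^{\varphi^i})$ is $\varphi$-invariant, and is therefore trivial because $Z=[Z,\varphi]$. Thus $m\geqslant2$ and
\begin{equation}\label{e-sum}
\sum_{i=0}^{m-1}\beta(u\varphi^i,v\varphi^i)=0\qquad\text{for all }u,v\in\widetilde M.
\end{equation}
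Let $R$ be the radical of $\beta$. By (ii),
\begin{equation}\label{e-rad}
\bigcap_{i=0}^{m-1}\widetilde R\varphi^{-i}=0.
\end{equation}

We are in the situation of Section~\ref{s-hh}, with $E$ generated by the scalars and the image of $Q$ in $GL(W)$, and with $X=M/R$. We use the decomposition \eqref{e-tensor}, and write $j_n$ for the nilpotency index of $\psi^n-1$ on $X_n$. If a polynomial in $\psi$ vanishes on $X$, then its image on $M$ is a $\varphi$-invariant subspace of $R$, which is zero by \eqref{e-rad}. So
\begin{equation}\label{e-same}
\mu(\psi,X)=\mu(\psi,M).
\end{equation}

Put $e=\gcd(k,m)$, $l=k/e$ and $\kappa=\lambda^{m/e}$. By Lemma~\ref{l-cyc}(b), the binomial $x^l-\kappa$ divides $\mu(\psi,L)$, and hence $\mu(\psi,X)$. By Lemma~\ref{l-cyc}(d) it has a root $\nu$ of order $n$ and multiplicity $s$ with $ns=l\,o(\kappa)$. Thus $j_n\geqslant s$.

If $\psi$ has an $ns$-cycle on $W$, then $\varphi$ has an $mns$-cycle on $V_0$ by Lemma~\ref{l-cyc}(a). The number $mns=k\cdot(m/e)\cdot o(\lambda^{m/e})$ is a multiple of $k\,o(\lambda)$, so $k'=k\,o(\lambda)$ will do. \emph{From now on we assume that $\psi$ has no $ns$-cycle on $W$.} In particular, if $n>1$, then the conclusions of Lemma~\ref{l-main} hold for $\psi_n$.

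\begin{lemma}\label{l-kappa}
We have $\kappa\ne1$.
\end{lemma}

\begin{proof}
Suppose that $\kappa=1$. Then $l=ns$ and $x^l-1$ divides $\mu(\psi,X)$.

We claim that $\psi_{n'}$ has an $s$-cycle for some $n'$ such that $j_{n'}>s$ or $n'=1$. If some $j_{n'}$ exceeds $s$, this follows from Lemma~\ref{l-main} or Lemma~\ref{l-unip}. Otherwise $j_1=s$, and $\psi^{is}$ is trivial on $X$ for some $i$ coprime to $q$. By \eqref{e-same} and \eqref{e-triv}, the transformation $\psi^{is}$ is scalar on $W$, so $\psi_1^{is}$ is scalar. Since $\psi_1$ is unipotent on $X_1$, its order modulo scalars is a power of $q$. Hence $\psi_1^s$ is scalar, and Lemma~\ref{l-unip} proves the claim.

If $n=1$, the claim contradicts our assumption. So $n>1$, and (E1) or (E2) holds for $\psi_n$.

In case (E2) we have $j_3=s=2$, so $n'\ne3$. Here $\psi_{n'}$ has a $2$-cycle, and $\psi_3^2$ has a $3$-cycle by Lemmas~\ref{l-main} and~\ref{l-cyc}(b). By Lemma~\ref{l-cyc}(c), $\psi$ has a $6$-cycle, a contradiction.

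Suppose that (E1) holds with $q$ odd. Then $l=n$ is even and $n\geqslant4$. So $X_2\ne0$, and $\psi_2$ has a $2$-cycle by Lemma~\ref{l-main}. The minimal polynomial of $\psi_n^2$ has degree at least $\lceil(n-1)/2\rceil=n/2$, and $\psi_n^n$ is scalar. Hence $\psi_n^2$ has an $(n/2)$-cycle. By Lemma~\ref{l-cyc}(c), $\psi$ has an $n$-cycle, again a contradiction.

Finally, suppose that (E1) holds with $q=2$. Since $\psi$ is irreducible on $X_n$, the eigenvalue $\nu$ has algebraic multiplicity $1$ on $\widetilde X$. The module $L$ is the sum of the $\varphi$-translates of an irreducible $P\langle\psi\rangle$-submodule $L_0$. Hence $\mu(\psi,L_0)=\mu(\psi,L)$ is divisible by $x^l-1$. By \eqref{e-rad} we may choose $L_0\not\leqslant\widetilde R$, so that $L_0$ embeds in $\widetilde X$. The form $\beta$ makes $\widetilde X$ self-dual, so $L_0^*$ is also a composition factor of $\widetilde X$. Both $L_0$ and $L_0^*$ have the eigenvalue $\nu$, and therefore $L_0\cong L_0^*$.

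By Lemma~\ref{l-cliff}, $L_0$ is a direct sum of pairwise non-isomorphic irreducible $P$-modules, permuted cyclically by $\psi$. They are non-trivial because $C_M(P)=0$. A group of odd order has no non-trivial real irreducible character, so none of them is self-dual. Their number is therefore even. By Lemma~\ref{l-cyc}(a), $\mu(\psi,L_0)$ is a polynomial in $x^2$, which is a square in characteristic $2$. This is impossible, since $\nu$ is a simple root.
\end{proof}

Thus $n>1$ and $l$ is a proper divisor of $ns$.

\begin{lemma}\label{l-rank}
The number $m$ does not divide $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-main}, we have $j_n=s$ and $\psi$ is irreducible on $X_n(\psi^n-1)^{s-1}$. So on $\widetilde X$ there is exactly one Jordan block of size $s$ with eigenvalue $\nu$, and no larger one. Put $g(x)=\mu(\psi,X)/(x-\nu)$ and $T=g(\psi)$. Then $T$ has rank $1$ on $\widetilde X$. Hence there are $u_0\in\widetilde M\setminus\widetilde R$ and a linear functional $\eta$ such that $uT\equiv\eta(u)u_0\pmod{\widetilde R}$ for all $u\in\widetilde M$.

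Choose $v$ with $\beta(u_0,v)\neq0$. Since $T$ commutes with $\varphi$, substituting $uT$ for $u$ in \eqref{e-sum} gives
$$\sum_{i=0}^{m-1}\beta(u_0,v\varphi^i)\,\eta(u\varphi^i)=0\qquad\text{for all }u\in\widetilde M.$$
So the $m$ functionals $u\mapsto\eta(u\varphi^i)$ are linearly dependent. By \eqref{e-rad}, $T$ vanishes on their common kernel. Thus $T$ has rank less than $m$ on $\widetilde M$.

On the other hand, by Lemma~\ref{l-cyc}(b), $\widetilde M$ contains a direct sum of $e$ subspaces on each of which $\psi$ has minimal polynomial $x^l-\kappa$. The operator $T$ is non-zero on each of them, because $(x-\nu)^s$ does not divide $g$. Therefore $\gcd(k,m)=e<m$.
\end{proof}

We can now finish the proof of the proposition. By Lemma~\ref{l-main}, $\psi$ has an $l$-cycle on $W$. So $\varphi$ has a $k'$-cycle on $V_0$ with $k'=ml=\operatorname{lcm}(k,m)$, and this is a proper multiple of $k$ by Lemma~\ref{l-rank}. Lemma~\ref{l-main} also gives $\deg\mu(\varphi,V_0)\geqslant mq\geqslant2q$. Hence the present case does not arise when $\deg\mu(\varphi,V)<2q$.
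\end{proof}

\begin{proposition}\label{p-lin}
Let $\varphi$ be a fixed-point-free automorphism of a finite group $G$ with $h=h(G)\geqslant1$ and $O_p(G)=1$. Let $V$ be an $\overline{\F}_pG\ph$-module that is faithful for $G$. Then there are positive integers $k_1,\dots,k_{h+1}$, each a proper divisor of the next, such that
\begin{itemize}
\item[\rm(a)] for each $i\leqslant h$, a binomial $x^{k_i}-\lambda_i$ divides $\mu(\varphi,M_i)$ for some $\varphi$-chief factor $M_i$ of $G$;
\item[\rm(b)] for some $\varphi$-invariant subgroup $Q\leqslant\Gamma_{h-1}(G)$ of prime-power order coprime to $p$, there is an irreducible $Q\ph$-submodule of $V$ on which $\varphi$ has a $k_{h+1}$-cycle.
\end{itemize}
In particular, $\deg\mu(\varphi,V)\geqslant k_{h+1}\geqslant2^h$.

Suppose in addition that the minimal polynomials of $\varphi$ on $V$ and on all $\varphi$-chief factors have degree less than $2q$ for every prime $q$ dividing $|G|$. Then one can take $k_{i+1}=k_i\,o(\lambda_i)$ for all $i\leqslant h$.
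\end{proposition}

\begin{proof}
We use induction on $h$. If $h=1$, let $Q=M_1$ be a minimal $\varphi$-invariant normal subgroup. Put $k_1=1$, let $\lambda_1\ne1$ be an eigenvalue of $\varphi$ on $M_1$, and apply Lemma~\ref{l-ab}.

Let $h\geqslant2$ and $N=\Gamma_{h-2}(G)$. Let $Q_0\ne1$ be a Sylow $q$-subgroup of the nilpotent group $\Gamma_{h-1}(G)$; then $q\neq p$. Let $S$ be the subgroup generated by the $q'$-elements of $N$. Since $[Q_0,N]=Q_0$, the group $S$ does not centralize $Q_0$. Choose $Q_1\leqslant Q_0$ minimal among the $\varphi$-invariant normal subgroups of $G$ not centralized by $S$.

The subgroup $Z_1=C_{Q_1}(S)$ contains every proper subgroup of $Q_1$ that is normal in $G\ph$. So $M_h=Q_1/Z_1$ is a $\varphi$-chief factor. By coprime action, $S$ is non-trivial on $M_h$. Hence $Q_1=[Q_1,S]\leqslant S$, and therefore $Z_1\leqslant Z(Q_1)$.

The group $\bar G=G/C_G(M_h)$ has Fitting height $h-1$, by Lemma~\ref{l-chief}(a) and because the image of $N$ is non-trivial. Apply the induction hypothesis to $\bar G$ acting on $\widetilde M_h$. We obtain $k_1,\dots,k_h$, together with $M_i$ and $\lambda_i$ for $i<h$. We also obtain a $\varphi$-invariant $r$-subgroup $\bar P$ of the image of $N$, with $r\ne q$, and an irreducible $\bar P\ph$-submodule of $\widetilde M_h$ on which $\varphi$ has a $k_h$-cycle. This submodule lies over an irreducible $\bar P$-module $W_0$, which is non-trivial because $k_h>1$. Let $P$ be a $\varphi$-invariant Sylow $r$-subgroup of the preimage of $\bar P$ in $N$. Then $P$ maps onto $\bar P$, and $P\leqslant S$ centralizes $Z_1$.

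Choose an irreducible $\F_qP$-submodule $Y$ of $M_h$ such that $\widetilde Y$ lies over $W_0$. Let $M$ be an irreducible $\F_qP\ph$-submodule of $\sum_iY\varphi^i$. It contains a copy of some $Y\varphi^i$, and hence a copy of $Y$. So $C_M(P)=0$ and $\widetilde M$ lies over $W_0$. By Lemma~\ref{l-cliff}, $\widetilde M$ has an irreducible $P\ph$-submodule $L$ such that some binomial $x^{k_h}-\lambda_h$ divides $\mu(\varphi,L)$. This gives (a) for $i=h$.

Let $Q_2$ be the preimage of $M$ in $Q_1$, and put $Q=[Q_2,P]$. Then $Q=[Q,P]$, the subgroup $C_Q(P)=Q\cap Z_1$ is central in $Q$, and $Q/C_Q(P)\cong M$. Proposition~\ref{p-step} provides $k_{h+1}$ satisfying (b). The additional hypothesis on degrees is inherited by $\bar G$ and $\widetilde M_h$, so the last assertion follows from induction and the last assertion of Proposition~\ref{p-step}.
\end{proof}

\begin{proposition}\label{p-chain}
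Let $\varphi$ be a fixed-point-free automorphism of a finite group $G$ with $h=h(G)\geqslant1$. Let $f$ be an elementary abelian identity of $\varphi$ of degree $d$ whose content is coprime to $|G|$. Then there are prime divisors $p_1,\dots,p_h$ of $|G|$ and divisors $x^{k_i}-\lambda_i$ of $f$ in $\overline{\F}_{p_i}[x]$, with $\lambda_i\ne0,1$ and $1\leqslant k_i\leqslant d$, such that $k_i$ is a proper divisor of $k_{i+1}$ for $i<h$. If all prime divisors of $|G|$ exceed $d/2$, then these binomials can be chosen to satisfy \eqref{e-chain}.
\end{proposition}

\begin{proof}
By Lemma~\ref{l-chief}(c), the minimal polynomial of $\varphi$ on any $\varphi$-chief factor divides the non-zero reduction of $f$. Neither $0$ nor $1$ is a root of this minimal polynomial. This settles the case $h=1$. For $h\geqslant2$, choose a $\varphi$-chief factor $M$ with $h(G/C_G(M))=h-1$, and apply Proposition~\ref{p-lin} to $G/C_G(M)$ acting on $\widetilde M$.
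\end{proof}

The following converse supplies all our examples.

\begin{lemma}\label{l-ex}
Let $p_1,\dots,p_h$ be distinct primes, and let the binomials $x^{k_i}-\lambda_i\in\overline{\F}_{p_i}[x]$ satisfy \eqref{e-chain}. Then there is a finite group $G$ of Fitting height $h$ and exponent $p_1\cdots p_h$ with a fixed-point-free automorphism $\varphi$ having the following property. Every $f\in\Z[x]$ whose reduction modulo $p_i$ is divisible by $x^{k_i}-\lambda_i$ for all $i$ is an elementary abelian identity of $\varphi$.
\end{lemma}

\begin{proof}
Start with $G_0=1$. Suppose that $G_{i-1}$ and $\varphi$ have been constructed, with $\varphi^{k_i}=1$ on $G_{i-1}$. Put $F=\F_{p_i}(\lambda_i)$ and
$$V_i=FG_{i-1}\otimes_FF[x]/(x^{k_i}-\lambda_i).$$
Let $G_{i-1}$ act by right multiplication on the first factor, and let $\varphi$ act by $g\otimes u\mapsto g^\varphi\otimes ux$. This extends $\varphi$ to $G_i=V_i\rtimes G_{i-1}$, and $\varphi^{k_i}=\lambda_i$ on $V_i$. Hence $\varphi$ is fixed-point-free on $G_i$, and $\varphi^{k_{i+1}}=1$ on $G_i$ if $i<h$. The action of $G_{i-1}$ on $V_i$ is faithful and coprime, so $F(G_i)=V_i$.

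The group $G=G_h$ has Fitting height $h$, and the $V_i$ are $\varphi$-invariant Sylow subgroups. Every characteristic $p_i$-section of $G$ is $\varphi$-isomorphic to a section of $V_i$, and $f(\varphi)$ annihilates $V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t0}]
If $h=h(G)\geqslant1$, then Proposition~\ref{p-chain} gives $2^{h-1}\leqslant k_h\leqslant d$, which is the required bound.

Given $d$, put $h=1+\lfloor\log_2d\rfloor$. Apply Lemma~\ref{l-ex} with distinct odd primes $p_i$, with $k_i=2^{i-1}$, and with $\lambda_i=-1$. By the Chinese remainder theorem there is a monic $f$ of degree $d$ such that $f\equiv x^{d-k_i}(x^{k_i}+1)\pmod{p_i}$ for all $i$ and $f\equiv x^d+2\pmod4$. It is an elementary abelian identity of $\varphi$, and it is irreducible by Eisenstein's criterion.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

It remains to transfer the binomials of Proposition~\ref{p-chain} to characteristic zero, and back. Let $f\ne 0$ have degree $d$. For $1\leqslant k\leqslant d$ and $0\leqslant l\leqslant d$, consider the following system $\Sigma(k,l)$ of polynomial equations over $\Z$ in unknowns $y,z$: all coefficients of the remainder of $f(x)$ on division by $x^k-y$ vanish, and
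$$zy(y-1)=1,\qquad y^l=1.$$
If $\Sigma(k,l)$ has no complex solution, then by the Nullstellensatz the corresponding ideal of $\Z[y,z]$ contains a positive integer. Let $\rho(k,l)$ be the least one.

\begin{definition}
The set $\sigma$ consists of the primes not exceeding $d/2$, the prime divisors of the content of $f$, and the prime divisors of the integers $\rho(k,l)$.
\end{definition}

Thus if $p\notin\sigma$ and $\Sigma(k,l)$ has a solution in $\overline{\F}_p$, then it has a solution in $\mathbb C$.

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $G$ be a $\sigma'$-group as in the theorem, with $h=h(G)\geqslant1$. Proposition~\ref{p-chain} gives divisors $x^{k_i}-\lambda_i$ of $f$ over $\overline{\F}_{p_i}$ that satisfy \eqref{e-chain}. So each of the systems $\Sigma(k_i,k_{i+1}/k_i)$ for $i<h$, as well as $\Sigma(k_h,0)$, has a solution in a characteristic outside $\sigma$, and hence in $\mathbb C$. These complex solutions show that $h\leqslant\bin(f)$.

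Now let $x^{k_i}-\lambda_i$, $1\leqslant i\leqslant h$, be any complex divisors of $f$ satisfying \eqref{e-chain}, and let $\xi_i$ be a root of the $i$th one. For $i<j$ we have $\xi_i^{k_j}=1$, whereas $\xi_j^{k_j}\neq1$. So the $\xi_i$ are pairwise non-conjugate over $\mathbb Q$, and $h\leqslant\irr(f)$. Thus $\bin(f)\leqslant\irr(f)$.

Finally, take such a sequence with $h=\bin(f)$. Each ring $\Z[\lambda_i,(\lambda_i(\lambda_i-1))^{-1}]$ is generated by two algebraic numbers, so it has a homomorphism to $\overline{\F}_p$ for all but finitely many $p$. We can therefore reduce the binomials modulo distinct primes outside any given finite set, preserving both \eqref{e-chain} and the divisibility of $f$. Lemma~\ref{l-ex} gives the required group.
\end{proof}

\section{Ordered identities. Proof of Theorem~\ref{t2}}

Let $\varphi$ be a fixed-point-free automorphism of a finite group $G$ with ordered identity $f=\sum_{i=0}^da_ix^i$ of degree $d\geqslant1$. Write $f=cf_0$ with $f_0$ primitive, and put $t=\lfloor\log_2d\rfloor$. For $g$ in $G$, or in a quotient of $G$ by a $\varphi$-invariant normal subgroup, put
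$$w_{-1}(g)=1,\qquad w_i(g)=g^{a_0}(g^\varphi)^{a_1}\cdots(g^{\varphi^i})^{a_i}\quad(0\leqslant i\leqslant d).$$
Thus $w_d(g)=1$. We first turn this identity into a linear relation.

\begin{lemma}\label{l-rel}
For every $g\in G$, the operator $\sum_{i=0}^{d-1}\varphi^i\bigl(w_i(g)^{-1}-1\bigr)$ annihilates every $\varphi$-chief factor $V$ of $G$.
\end{lemma}

\begin{proof}
We may assume that $V$ is a normal subgroup. Write $w_i=w_i(g)$. For $v\in V$ put $v_i=v^{\varphi^i}$. Since $w_{-1}=w_d=1$, we have
$$1=w_d(vgv^{-1})=\prod_{i=0}^dv_iw_{i-1}^{-1}w_iv_i^{-1}=\prod_{i=0}^d(w_{i-1}v_iw_{i-1}^{-1})(w_iv_i^{-1}w_i^{-1}).$$
In additive notation this says that on $V$
$$0=\sum_{i=0}^d\varphi^i(w_{i-1}^{-1}-w_i^{-1})=(\varphi-1)\sum_{i=0}^{d-1}\varphi^i(w_i^{-1}-1),$$
and $\varphi-1$ is invertible on $V$.
\end{proof}

\begin{proposition}\label{p-pow}
Let $V$ be a $\varphi$-chief factor of $G$ such that $H=G/C_G(V)$ has Fitting height at least $t+2$. If $g\in H$ and $g^c\in F(H)$, then $g^c=1$.
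\end{proposition}

\begin{proof}
Let $A=\{g\in H\mid g^c\in F(H)\}$ and $T=\langle g^c\mid g\in A\rangle$. Then $T$ is a nilpotent characteristic subgroup of $H$. Every $a_i$ is divisible by $c$, so $w_i(g)\in T$ for $g\in A$. The equations $w_d(g)=1$ show that $f_0(\varphi)$ annihilates the generators of $T/T'$, and hence all of $T/T'$.

By Proposition~\ref{p-lin}, each $\varphi$-chief factor $Y$ of $H$ between $T'$ and $T$ satisfies $2^{h(H/C_H(Y))}\leqslant d$. So $\Gamma_t(H)$ centralizes all these factors. It follows that for each prime $q$, the $q'$-elements of $\Gamma_t(H)$ centralize $O_q(T)$. Hence $\Gamma_t(H)$ induces a nilpotent group on $T$, and $\Gamma_{t+1}(H)$ centralizes $T$.

Apply Proposition~\ref{p-lin} to $H$ acting on $\widetilde V$. We obtain a $\varphi$-invariant subgroup $Q\leqslant\Gamma_{t+1}(H)$ and an irreducible $Q\ph$-submodule $L=W\oplus\dots\oplus W\varphi^{m-1}$ with $\deg\mu(\varphi,L)>d$. Let $V_0=W\otimes U$ be the $W$-homogeneous component of $\widetilde V$ with respect to $Q$. As in the proof of Lemma~\ref{l-cliff}, $\varphi^m$ acts on $V_0$ as $\psi_W\otimes\psi_U$. By Lemma~\ref{l-cyc}(a), the powers $\psi_W^a$ with $0\leqslant am<d$ are linearly independent. Since $T$ centralizes $Q$, it preserves each of the $m$ distinct components $V_0\varphi^i$, and it acts on $V_0$ through the factor $U$.

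Let $g\in A$ and $\Delta_i=w_i(g)^{-1}-1$. Fix $j$ with $0\leqslant j<m$. Apply Lemma~\ref{l-rel} to the vectors of $V_0\varphi^{-j}$ and take components in $V_0$. This gives
$$\sum_{a\geqslant0,\ j+am<d}\psi_W^a\otimes\psi_U^a\Delta_{j+am}=0.$$
By linear independence, all the $\Delta_i$ vanish on $V_0$. So $(g^{\varphi^i})^{a_i}=w_{i-1}(g)^{-1}w_i(g)$ acts trivially on $V_0$ for all $i\leqslant d$ and all $g\in A$. The set $A$ is $\varphi$-invariant, so every $g^{a_i}$ acts trivially on $V_0$, and therefore so does $g^c$. Thus $T$ centralizes $V_0$, and $C_V(T)\neq0$. Since $V$ is irreducible for $H\ph$ and faithful for $H$, we conclude that $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
An ordered identity is also an elementary abelian identity, so by Theorem~\ref{t0} we may assume that $c>1$. Put $R=\Gamma_{t+1}(G)$, and let $g\in R$. We show that $g^c$ centralizes every $\varphi$-chief factor $V$, by induction on the Fitting height of $H=G/C_G(V)$.

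If $h(H)\leqslant t+1$, then $R$ itself centralizes $V$. Otherwise, each $\varphi$-chief factor $Y$ of $H$ is a $\varphi$-chief factor of $G$ with $h(G/C_G(Y))<h(H)$. By induction $g^c$ centralizes all such $Y$, so its image lies in $F(H)$ by Lemma~\ref{l-chief}(a). By Proposition~\ref{p-pow} this image is trivial.

Thus $g^c\in F(G)\cap R=F(R)$, and the exponent of $R/F(R)$ divides $c$. By Lemma~\ref{l-exp}, $h(R)\leqslant2\alpha(c)$. Therefore $h(G)\leqslant t+1+2\alpha(c)$.
\end{proof}

\begin{remark}\label{r-sharp}
The group of Fitting height $h$ used in the proof of Theorem~\ref{t0} has exponent $p_1\cdots p_h$, and its automorphism satisfies $\varphi^{2^h}=1$. So both $x^{2^h}-1$ and $p_1\cdots p_h\,x$ are ordered identities of $\varphi$. Hence in Theorem~\ref{t2} the coefficient of $\log_2d$ cannot be lowered, and the coefficient of $\alpha(c)$ cannot be made less than~$1$. In particular, no bound in terms of the degree alone exists for arbitrary ordered identities. We do not know whether $2\alpha(c)$ can be replaced by $\alpha(c)$.
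\end{remark}

\end{document}
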